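\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D^{1,2}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\,{\rm d}t}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Periodic Motions of a Spring-Mounted, Rotating Body\\
in a Viscous Liquid: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
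\maketitle

\begin{abstract}
A rigid body, held by undamped springs and free to translate and to turn about
one axis, is immersed in a Navier--Stokes liquid whose velocity at infinity is
$T$-periodic. A theorem of Bonheure, Galdi and Patriarca states that the coupled
system has a $T$-periodic weak solution, for every $T$ and for data of any size,
and that the data control the amplitude of the oscillations. We give a short,
self-contained proof. It consists of one a priori estimate for periodic
solutions, a degree argument and one passage to the limit, and it makes no use of
the initial-value problem. The resulting amplitude bound implies the original
ones for periods bounded away from zero. For $T\to0$ it corrects them: we show
that they cannot hold uniformly in that limit.
\end{abstract}

\section{Introduction}
An undamped oscillator that is forced at its natural frequency has no periodic
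motion. When the force is transmitted by a viscous liquid the situation is less
clear, since the liquid both supplies energy and dissipates it. Deciding which
effect prevails is a basic question in the theory of flow-induced oscillations,
where the standard example is the deck of a suspension bridge in the wind.

For a body that can only translate, Bonheure and Galdi \cite{BG} constructed
periodic weak solutions for a stream of arbitrary period and magnitude. Bonheure,
Galdi and Patriarca \cite[Theorem 2.1]{BGP} then allowed the body to rotate about
an axis under a restoring torque, and added pointwise bounds on its displacement
and angle. Their proof truncates the domain and mollifies the convective term.
It solves the resulting initial-boundary value problem, with time-weighted
second-order estimates and continuous dependence on the data. A perturbed energy
then yields an invariant set for the Poincar\'e map, and hence a fixed point.
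Finally the mollification and the truncation are removed. For the fixed point
and for the uniform bound on the dissipation, the reader is referred to
\cite{BG}.

Our objective is to prove the theorem of \cite{BGP} without any of these steps.
We apply the Galerkin method directly in the exterior domain, and we only
consider solutions that are already periodic. Their energy returns to its
initial value after a period, so no decay estimate is needed. What has to be
controlled is the work done by the stream. This is achieved by testing the
equations with a Leray--Hopf extension \cite{Le,Ho41} of the direction of the
stream. In the frame of the body this direction rotates, which produces the terms
coupling the angular velocity to the stream that led the authors of
\cite[Section 2.1]{BGP} to set such extensions aside. The one new observation of
this paper is that these terms cancel, up to an arbitrarily small error, if the
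vector potential of the extension is centered at the \emph{centroid} of the body;
see Lemma~\ref{lem:ext}.

The other ideas are borrowed. Leray--Hopf extensions are used for the
translating body in \cite{BG}, and for the equilibria of the present model in
\cite{BGP2}; in both cases the angular velocity is zero. Estimating the mean
displacement and angle by averaging the equations over a period is an idea of
\cite[Section 5.1]{BGP}. Leray--Schauder theory has been applied to Galerkin
approximations of undamped structures by M\^indril\u{a} and Schwarzacher
\cite{MS} and, in the form closest to ours, by Mazzone and Mohebbi \cite{MM}, who
treat a translating oscillator in a channel with small flow rate. Our compactness
argument adapts Hopf's use of the Friedrichs inequality \cite{Ho51}.

The paper is organized as follows. Section~\ref{sec:form} contains the equations
and the main result. The extension is constructed in Section~\ref{sec:ext}, the
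a priori estimate is derived in Section~\ref{sec:est}, and the proof is completed
in Section~\ref{sec:proof}. Section~\ref{sec:comments}, on which the proof does
not depend, deals with two points where the text of \cite{BGP} needs amending:
the uniformity of its amplitude bounds as $T\to0$, and a misplaced factor in its
weak formulation.

\section{Setting of the problem and main result}\label{sec:form}
The body occupies the closure of a bounded Lipschitz domain
$\Omega_0\subset\R^3$, and the liquid fills
$\Omega:=\R^3\setminus\overline{\Omega_0}$. The Reynolds number $\lambda$, the
angular stiffness $k$ and the density ratios $\varpi,\tau$ are positive, and the
stiffness matrix $\A$ is symmetric and positive definite. In an inertial frame,
the velocity of the stream is $-V(t)b$. Here $b$ is a unit vector making an angle
$\alpha$ with the axis of rotation $e_1$, and $V$ belongs to $H^1_\sharp$, the
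space of $T$-periodic functions that are locally in $H^1$. As in
\cite[(2.3)]{BGP}, the magnitude of the stream is carried by $\lambda$, so that
\begin{equation}\label{norm}
\sup|V|=1 .
\end{equation}
We put $\cV:=\int_0^T(V^2+\dot V^2)\dt$.

\subsection{The equations in the frame of the body}
Let $a^\perp:=e_1\times a$, and let $\Q=\Q(\theta)$ be the rotation by the angle
$\theta$ about $e_1$. Then
\begin{equation}\label{perp}
a^\perp\cdot e=-a\cdot e^\perp,\qquad
\frac{\rm d}{{\rm d}\theta}\,\Q^\top e=-(\Q^\top e)^\perp
\qquad(a,e\in\R^3).
\end{equation}
The system to be solved is \cite[(2.9)]{BGP}:
\begin{equation}\label{system}
\left\{\begin{aligned}
&\partial_tu+\omega u^\perp+\lambda(u-\xi-\omega x^\perp)\cdot\nabla u
   =\Div\mathbb T(u,p),\quad \Div u=0\quad\text{in }\Omega\times\R,\\
&u=\xi+\omega x^\perp\ \text{ on }\partial\Omega\times\R,\qquad
   u\to0\ \text{ as }|x|\to\infty,\\
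&\dot\xi+\omega\xi^\perp+\Q^\top\A\Q\,\delta
   +\varpi\int_{\partial\Omega}\mathbb T(u,p)n=c\,\dot V\,\Q^\top b,\\
&\dot\omega+k\theta+\tau\,e_1\cdot\int_{\partial\Omega}x\times\mathbb T(u,p)n
   =d\,\dot V,\\
&\dot\delta+\omega\delta^\perp=\xi-V\Q^\top b,\qquad\dot\theta=\omega .
\end{aligned}\right.
\end{equation}
Here $\delta(t)\in\R^3$ and $\theta(t)\in\R$ are the displacement and the angle
of the body, $\mathbb T(u,p)=2\mathbb D(u)-p\,\mathbb I$ with $\mathbb D(u)$ the
symmetric gradient, and $n$ is the outer normal of $\Omega$. The real constants
$c,d$ are determined by the other parameters; their values play no role. We
shall work with $\chi:=\Q(\theta)\delta$, the displacement in the inertial frame.
Then $|\chi|=|\delta|$, and the last line of \eqref{system} is equivalent to
\begin{equation}\label{kin}
\dot\chi=\Q(\theta)\xi-Vb,\qquad\dot\theta=\omega .
\end{equation}
Unless otherwise stated, $C$ denotes constants that depend only on
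$\Omega_0,\lambda,\A,k,\varpi,\tau,c,d$. In particular, they do not depend on
$T$ or $V$.

\subsection{Periodic weak solutions and the existence theorem}
Let $\cC$ be the space of solenoidal fields $\psi\in C_0^\infty(\R^3)$ that
coincide near $\overline{\Omega_0}$ with a rigid field
\[
\hat\psi(x):=\xi_\psi+\omega_\psi x^\perp,\qquad
\xi_\psi\in\R^3,\quad\omega_\psi\in\R .
\]
We regard $\hat\psi$ as defined on all of $\R^3$. Denoting by $(\cdot,\cdot)$ the
scalar product of $L^2(\Omega)$, we set, for $v,\psi\in\cC$,
\[
[v,\psi]:=2(\mathbb D(v),\mathbb D(\psi))=\int_{\R^3}\nabla v:\nabla\psi,
\qquad\|v\|:=[v,v]^{1/2}.
\]
The completion of $\cC$ in this norm is $\cD$. By the theorems of Sobolev and
Rellich, it embeds continuously in $L^6(\R^3)$ and compactly in $L^2(B_R)$, for
every ball $B_R=\{|x|<R\}$. Each $v\in\cD$ equals a rigid field $\hat v$ on
$\Omega_0$, and
\begin{equation}\label{rigid}
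|\xi_v|+|\omega_v|\le C\|v\|_{L^2(\Omega_0)}\le C\|v\| .
\end{equation}
We further define
\begin{align*}
\langle v,\psi\rangle&:=(v,\psi)+\tfrac1\varpi\,\xi_v\cdot\xi_\psi
   +\tfrac1\tau\,\omega_v\omega_\psi,\\
\cN(v,\psi)&:=\lambda\big((v-\hat v)\cdot\nabla v,\psi\big)
   +\omega_v(v^\perp,\psi)+\tfrac1\varpi\,\omega_v\,\xi_v^\perp\cdot\xi_\psi,\\
\cF(v,\chi,\theta;\psi)&:=[v,\psi]+\cN(v,\psi)
   +\tfrac1\varpi(\A\chi-c\dot Vb)\cdot\Q(\theta)\xi_\psi
   +\tfrac1\tau(k\theta-d\dot V)\,\omega_\psi .
\end{align*}
If $v\in\cD$ and $\psi\in\cC$ is supported in $B_R$, then
\begin{equation}\label{N}
|\langle v,\psi\rangle|\le C_R\|v\|\sup|\psi|,\qquad
|\cN(v,\psi)|\le C_R\|v\|^2\sup|\psi|,\qquad\cN(\psi,\psi)=0 .
\end{equation}
The last identity holds because $\psi-\hat\psi$ is solenoidal and vanishes near
$\partial\Omega$. Finally, $\cC_\sharp$ is the class of solenoidal, $T$-periodic
fields $\varphi\in C^1(\R^3\times\R)$ that vanish for large $|x|$ and have the
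form $\xi_\varphi(t)+\omega_\varphi(t)x^\perp$ near $\overline{\Omega_0}$.
Testing \eqref{system} with such fields leads to the following notion.

\begin{definition}\label{def}
A \emph{$T$-periodic weak solution} of \eqref{system} is a quintuple
$(u,\xi,\delta,\omega,\theta)$ such that
\begin{enumerate}[(i)]
\item $u\in L^2(0,T;\cD)$, $\xi=\xi_u$ and $\omega=\omega_u$;
\item $\delta,\theta\in H^1_\sharp$, and \eqref{kin} holds with
$\chi=\Q(\theta)\delta$;
\item for every $\varphi\in\cC_\sharp$,
\begin{equation}\label{weak}
\int_0^T\big\{-\langle u,\partial_t\varphi\rangle
   +\cF(u,\chi,\theta;\varphi)\big\}\dt=0 .
\end{equation}
\end{enumerate}
\end{definition}

This is \cite[Definition 2.1]{BGP}, with one misprint removed. In
\cite[(2.14)]{BGP} the factor $\lambda$ also multiplies $\omega u^\perp$, although
there is no such factor in the system \cite[(2.9)]{BGP} from which that identity
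is derived, nor in the later version of the system in \cite{BGP2}. We return to
this in Section~\ref{sec:misprint}.

\begin{theorem}\label{main}
Let $T>0$, and let $V\in H^1_\sharp$ satisfy \eqref{norm}. Then \eqref{system}
has a $T$-periodic weak solution such that
\begin{gather}
\|\xi\|_{L^2}^2+\|\omega\|_{L^2}^2+\int_0^T\|\nabla u\|_{L^2(\R^3)}^2\dt
   \le C\,\cV,\label{diss}\\
\|\delta\|_{L^\infty}+\|\theta\|_{L^\infty}
   \le C\,\cV^{1/2}\Big(T^{1/2}+\frac1{T^{1/2}}+\frac{\cV^{1/2}}T\Big).
   \label{amp}
\end{gather}
In particular, with $\kappa:=\max\{1,1/\cV\}$,
\begin{equation}\label{old}
\begin{aligned}
\|\delta\|_{L^2}^2+\|\theta\|_{L^2}^2
   &\le C\kappa^2\,\cV\Big(T^2+\cV+\frac{\cV^3}T\Big),\\
\|\delta\|_{L^\infty}+\|\theta\|_{L^\infty}
   &\le C\kappa\,\cV^{1/2}\Big(T^{1/2}+\frac{\cV^{1/2}}{T^{1/2}}
      +\frac{\cV^{3/2}}T\Big).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
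Estimate \eqref{diss} is the first estimate of \cite[Theorem 2.1]{BGP}. The other
two are those in \eqref{old}, with further positive terms in the parentheses and
without $\kappa$. Now \eqref{norm} gives
$1\le V(t)^2+2\int_0^T|V\dot V|\le V(t)^2+\cV$ for every $t$. Hence $\kappa=1$ if
$V$ vanishes somewhere and, averaging in $t$, we always have $\kappa\le1+1/T$. So
all the estimates of \cite[Theorem 2.1]{BGP} hold for every $T>0$, with one
constant for all $T\ge T_0$, whatever $T_0>0$. The dependence on $T_0$ cannot be
removed; see Proposition~\ref{prop:sharp}.
\end{remark}

The proof runs as follows. Over a period, the dissipation of a periodic solution
equals the work of the data, in which the only delicate term is
$\int_0^TVb\cdot\A\chi\dt$. The extension of Section~\ref{sec:ext} gives a balance
of momentum, \eqref{mom}, that expresses the elastic force $\A\chi$ as a time
derivative, plus at most half the dissipation, plus a term of lower order.
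Multiplying this balance by $Vb$ gives \eqref{diss}, and averaging it controls
the mean displacement in \eqref{amp}. The same bounds apply to $sV$ for
$0\le s\le1$. Periodic Galerkin solutions can therefore be obtained by
continuation from the state of rest, and it only remains to let the dimension
tend to infinity.

\section{A solenoidal extension adapted to the rotation}\label{sec:ext}
The aim of this section is to extend constant vectors from the body into the
liquid in such a way that all quadratic terms are small. The second term in
\eqref{key} below is the one that will arise from differentiating a rotating test
function in time.

\begin{lemma}\label{lem:ext}
There is a linear map $h:\R^3\to\cC$, depending only on $\Omega_0$ and $\lambda$,
such that $h[a]=a$ near $\overline{\Omega_0}$ and
\begin{equation}\label{key}
\big|\cN(v,h[a])+\omega_v\langle v,h[a^\perp]\rangle\big|
\le\tfrac12|a|\,\|v\|^2\qquad\text{for all }a\in\R^3,\ v\in\cC .
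\end{equation}
\end{lemma}

\begin{proof}
Let $r(x):=\dist(x,\Omega_0)$, and fix $R_*$ with $\{r\le1\}\subset B_{R_*}$.
Hardy's inequality \cite[Lemma III.6.3]{Ga} states that
$\|w/\dist(\cdot,\partial\mathcal O)\|_{L^2}\le C_{\mathcal O}\|\nabla w\|_{L^2}$
for $w\in C_0^\infty(\mathcal O)$, if $\mathcal O$ is a bounded Lipschitz open
set. We apply it in $\Omega\cap B_{2R_*}$ to $v-\hat v$, multiplied by a fixed
cut-off function equal to $1$ on $B_{R_*}$. In view of \eqref{rigid}, this gives
\begin{equation}\label{hardy}
\|(v-\hat v)/r\|_{L^2(\Omega\cap B_{R_*})}\le C\|v\| .
\end{equation}

Let $0<\eps<\frac12$; in this proof, $C$ does not depend on $\eps$. The function
$\min\{1,\eps\log_+(\eps/r)\}$ equals $1$ for $r\le r_\eps:=\eps e^{-1/\eps}$,
vanishes for $r\ge\eps$, and has gradient bounded by $\eps/r$. Mollifying it at
radius $r_\eps/4$, we obtain $\phi\in C_0^\infty(\R^3;[0,1])$ with
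\[
\phi=1\ \text{ near }\overline{\Omega_0},\qquad
\phi=0\ \text{ for }r\ge2\eps,\qquad
\phi+|\nabla\phi|\le4\eps/r\ \text{ in }\Omega .
\]
Let $x_0$ be the centroid of $\Omega_0$, so that $\int_{\Omega_0}(x-x_0)=0$, and
define
\[
h[a]:=\tfrac12\curl\big(\phi\;a\times(x-x_0)\big).
\]
Then $h[a]\in\cC$ and $h[a]=a$ near $\overline{\Omega_0}$. Moreover $h[a]$
vanishes outside $B_{R_*}$, and $|h[a]|\le C\eps|a|/r$ in $\Omega$. Thus
\eqref{hardy} yields
\begin{equation}\label{small}
\big\|\,|v-\hat v|\,|h[a]|\,\big\|_{L^q(\Omega)}\le C\eps|a|\,\|v\|,
\qquad q=1,2 .
\end{equation}

Put $z:=h[a^\perp]-h[a]^\perp$. By \eqref{perp}, the two terms of \eqref{key}
that contain $1/\varpi$ cancel, and
\[
\cN(v,h[a])+\omega_v\langle v,h[a^\perp]\rangle
=\lambda\big((v-\hat v)\cdot\nabla v,h[a]\big)+\omega_v(v-\hat v,z)
 +\omega_v(\hat v,z).
\]
The first two terms on the right are bounded by $C\eps|a|\|v\|^2$, by
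\eqref{small} and \eqref{rigid}. The third can be computed. Since $z=0$ on
$\Omega_0$, we may integrate over $\R^3$. We have $\curl\hat v=2\omega_ve_1$,
whereas $\hat v^\perp=\xi_v^\perp-\omega_v(0,x_2,x_3)$ is curl-free. Integrating
by parts, we find
\[
(\hat v,z)=\int_{\R^3}\big(\hat v\cdot h[a^\perp]+\hat v^\perp\cdot h[a]\big)
=\omega_v\,e_1\cdot\Big(a^\perp\times\int_{\R^3}\phi\,(x-x_0)\Big).
\]
By the choice of $x_0$, the body contributes nothing to the last integral. Hence
the left side of \eqref{key} is at most
\[
C\big(\eps+\operatorname{meas}\{0<r<2\eps\}\big)\,|a|\,\|v\|^2,
\]
and it suffices to take $\eps$ small.
\end{proof}

From now on $\eps$ and $h$ are fixed. We also fix
$g:=-\frac12\curl(\phi\,|x|^2e_1)\in\cC$, which equals $x^\perp$ near
$\overline{\Omega_0}$.

\section{A priori estimates for periodic Galerkin solutions}\label{sec:est}
Let $X$ be a finite-dimensional subspace of $\cC$ that contains $g$ and the range
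of $h$, and let $Y:=X\times\R^3\times\R$. A \emph{periodic Galerkin solution} is a
$Y$-valued function $(u,\chi,\theta)$ of class $H^1_\sharp$ that satisfies
\eqref{kin}, with $\xi=\xi_u$ and $\omega=\omega_u$, and
\begin{equation}\label{gal}
\langle\dot u,\psi\rangle+\cF(u,\chi,\theta;\psi)=0
\qquad\text{for a.e. $t$ and all }\psi\in X .
\end{equation}

\begin{lemma}\label{lem:est}
Let $V\in H^1_\sharp$ with $|V|\le1$. Then every periodic Galerkin solution
satisfies \eqref{diss} and \eqref{amp}, with $\chi$ in place of $\delta$ and with
$C$ independent of $X$.
\end{lemma}

\begin{proof}
\textbf{Balance of momentum.} For $e\in\R^3$ let $a(t):=\Q(\theta(t))^\top e$, so
that $\dot a=-\omega a^\perp$. Since $h$ is linear, we can define vectors
$P(t),G(t)\in\R^3$ by
\[
P\cdot e:=\langle u,h[a]\rangle,\qquad
G\cdot e:=\big[u,h[a]\big]+\cN(u,h[a])+\omega\langle u,h[a^\perp]\rangle .
\]
Then $P\in H^1_\sharp$, and
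$\dot P\cdot e=\langle\dot u,h[a]\rangle-\omega\langle u,h[a^\perp]\rangle$.
Taking $\psi=h[a(t)]$ in \eqref{gal}, and using \eqref{N} and \eqref{key}, we
obtain
\begin{equation}\label{mom}
\dot P+G+\tfrac1\varpi(\A\chi-c\dot Vb)=0,\qquad
|P|\le C\|u\|,\qquad|G|\le\tfrac12\|u\|^2+C\|u\| .
\end{equation}

\smallskip\noindent
\textbf{Estimate of the dissipation.} Take $\psi=u(t)$ in \eqref{gal}. By
\eqref{N} and \eqref{kin},
\[
\frac12\frac{\rm d}{{\rm d}t}\Big(\langle u,u\rangle
  +\frac{\chi\cdot\A\chi}\varpi+\frac{k\theta^2}\tau\Big)+\|u\|^2
=\dot V\Big(\frac c\varpi\,b\cdot\Q\xi+\frac d\tau\,\omega\Big)
  -\frac1\varpi\,Vb\cdot\A\chi .
\]
We integrate over a period, and write $Z^2:=\int_0^T\|u\|^2\dt$. The time
derivative drops out. By \eqref{rigid}, the first term on the right contributes
at most $C\cV^{1/2}Z$. For the second we use \eqref{mom}, together with
$\int_0^TV\dot V\dt=0$ and $|V|\le1$:
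\begin{equation}\label{work}
-\frac1\varpi\int_0^TVb\cdot\A\chi\dt=\int_0^T(VG-\dot VP)\cdot b\dt
\le\tfrac12Z^2+C\cV^{1/2}Z .
\end{equation}
Thus $Z^2\le\frac12Z^2+C\cV^{1/2}Z$, that is, $Z\le C\cV^{1/2}$. With
\eqref{rigid}, this proves \eqref{diss}.

\smallskip\noindent
\textbf{Estimate of the amplitude.} Let a bar denote the mean over a period.
Integrating \eqref{mom}, and \eqref{gal} with $\psi=g$, we get
\[
\frac T\varpi\,\A\bar\chi=-\int_0^TG\dt,\qquad
\frac{kT}\tau\,\bar\theta=-\int_0^T\big([u,g]+\cN(u,g)\big)\dt .
\]
Hence $|\bar\chi|+|\bar\theta|\le C(T^{-1/2}Z+T^{-1}Z^2)$. On the other hand, by
\eqref{kin} and \eqref{diss},
\[
|\chi(t)-\bar\chi|+|\theta(t)-\bar\theta|
\le\int_0^T\big(|\xi|+|V|+|\omega|\big)\dt\le CT^{1/2}\cV^{1/2}.
\]
Adding the two bounds gives \eqref{amp}.
\end{proof}

\begin{remark}
The size of $V$ entered only in \eqref{work}. If \eqref{norm} is replaced by
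$|V|\le M$, one chooses $\eps$ so that \eqref{key} holds with $1/(2M)$ in place of
$1/2$. The theorem then follows in the same way, with $C$ depending also on $M$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
We first solve the Galerkin problem, and then let $X$ exhaust $\cC$.

\subsection{Step 1: Existence of periodic Galerkin solutions}
We use the homotopy invariance of the Leray--Schauder degree and the formula for
the index of a nondegenerate fixed point \cite{LS}, \cite[\S8]{De}, in the
following form. \emph{Let $E$ be a Banach space, and let
$(s,y)\mapsto\Phi_s(y)$ be a continuous map $[0,1]\times E\to E$ that sends
bounded sets to relatively compact sets. Suppose that the fixed points of the
maps $\Phi_s$ form a bounded set, that $0$ is the only fixed point of $\Phi_0$,
and that the Fr\'echet derivative $\Phi_0'(0)$ exists and does not have the
eigenvalue $1$. Then $I-\Phi_1$ has degree $\pm1$ on large balls, and so $\Phi_1$
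has a fixed point.}

\begin{proposition}\label{prop:gal}
For every $X$ as in Section~\ref{sec:est} there is a periodic Galerkin solution.
\end{proposition}

\begin{proof}
Since $\langle\cdot,\cdot\rangle$ is a scalar product on $X$, equations
\eqref{gal} and \eqref{kin} form a system
\[
\dot y=f(y)+Vf_1+\dot Vf_2(y)\qquad\text{for }y=(u,\chi,\theta),
\]
where $f,f_2:Y\to Y$ are smooth, $f(0)=0$ and $f_1\in Y$. Let $E$ be the space of
continuous, $T$-periodic, $Y$-valued functions. The operator
$K:=(1+{\rm d}/{\rm d}t)^{-1}$ is bounded from $L^2(0,T;Y)$ to $H^1_\sharp$, hence
compact into $E$. Therefore
\[
\Phi_s(y):=K\big(y+f(y)+sVf_1+s\dot Vf_2(y)\big)
\]
is continuous and compact on $[0,1]\times E$. The fixed points of $\Phi_s$ are
exactly the periodic Galerkin solutions with datum $sV$.

For these, Lemma~\ref{lem:est} bounds $\chi,\theta$ in $L^\infty$ and $u$ in
$L^2(0,T;X)$, uniformly in $s$. As $\dim X<\infty$, \eqref{gal} and \eqref{N} then
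bound $\dot u$ in $L^1(0,T;X)$. So the fixed points are bounded in $E$. For $s=0$
the same lemma gives $y=0$.

Finally, $\Phi_0'(0)y=y$ means that $y$ is a periodic solution of the linear
system
\[
\langle\dot u,\psi\rangle+[u,\psi]+\tfrac1\varpi\A\chi\cdot\xi_\psi
+\tfrac k\tau\,\theta\,\omega_\psi=0\quad(\psi\in X),\qquad
\dot\chi=\xi_u,\qquad\dot\theta=\omega_u .
\]
Taking $\psi=u$ and integrating over a period gives $u=0$. The choices
$\psi=h[e]$, $e\in\R^3$, and $\psi=g$ then give $\chi=0$ and $\theta=0$. All the
hypotheses are verified, and $\Phi_1$ has a fixed point.
\end{proof}

\subsection{Step 2: Passage to the limit}
By separability, we can choose a sequence $(\psi_j)\subset\cC$ such that, for
each $R\in\mathbb N$, the $\psi_j$ supported in $B_R$ are $C^1$-dense among the
elements of $\cC$ supported in $B_R$.

\begin{lemma}\label{lem:comp}
{\rm(a)} If $v\in\cD$ and $\langle v,\psi_j\rangle=0$ for all $j$, then $v=0$.

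{\rm(b)} Let $u_n\rightharpoonup u$ in $L^2(0,T;\cD)$, and suppose that, for each
$j$, the sequence $\langle u_n,\psi_j\rangle$ is bounded in $W^{1,1}(0,T)$. Then
$u_n\to u$ in $L^2(0,T;L^2(B_R))$ for every $R$. Moreover,
$(\xi_{u_n},\omega_{u_n})\to(\xi_u,\omega_u)$ in $L^2(0,T)$, and
$\cN(u_n,\psi)\rightharpoonup\cN(u,\psi)$ in $L^1(0,T)$ for every $\psi\in\cC$.
\end{lemma}

\begin{proof}
(a) By density, $\langle v,\psi\rangle=0$ for all $\psi\in\cC$. In order to take
$\psi=v$ we need some decay. Testing with curls of fields supported in $\Omega$
shows that $w:=\curl v\in L^2(\R^3)$ has compact support. As $w$ is solenoidal,
$\int w_i=\int w\cdot\nabla x_i=0$. Furthermore
\[
v=\curl\big((4\pi|x|)^{-1}*w\big),
\]
because the difference of the two sides is harmonic and lies in $L^6(\R^3)$.
Since $\int w=0$, it follows that $v=O(|x|^{-3})$ at infinity, and so
$v\in L^{6/5}(\R^3)$. Thus $\langle v,\cdot\rangle$ is continuous on
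$\cD\subset L^6$. Hence $\langle v,v\rangle=0$, and $v=0$.

(b) Given $R,\eta>0$, there is $m\in\mathbb N$ such that
\begin{equation}\label{fried}
\|v\|_{L^2(B_R)}\le\eta\|v\|+m\sum_{j\le m}|\langle v,\psi_j\rangle|
\qquad\text{for all }v\in\cD .
\end{equation}
Otherwise there would be $v_m$ with $\|v_m\|_{L^2(B_R)}=1$, $\|v_m\|\le1/\eta$
and $|\langle v_m,\psi_j\rangle|\le1/m$ for $j\le m$. By Rellich's theorem, a weak
cluster point of $(v_m)$ would be nonzero, contradicting (a).

Since $W^{1,1}(0,T)$ embeds compactly in $L^2(0,T)$, we have
$\langle u_n-u,\psi_j\rangle\to0$ in $L^2(0,T)$ for each $j$. We apply
\eqref{fried} to $u_n(t)-u(t)$, take the $L^2$ norm in $t$, and let first
$n\to\infty$ and then $\eta\to0$. This proves the first assertion. The second
follows from \eqref{rigid}. The third holds because each term of $\cN(u_n,\psi)$
pairs a strongly convergent factor with a weakly convergent one in $L^2$, on the
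bounded support of $\psi$.
\end{proof}

We can now conclude. Let $X_n$ be spanned by $g$, the range of $h$ and
$\psi_1,\dots,\psi_n$, and let $(u_n,\chi_n,\theta_n)$ be given by
Proposition~\ref{prop:gal}. By Lemma~\ref{lem:est} and \eqref{kin}, $(u_n)$ is
bounded in $L^2(0,T;\cD)$ and $(\chi_n,\theta_n)$ is bounded in $H^1_\sharp$.
Along a subsequence,
\[
u_n\rightharpoonup u\ \text{ in }L^2(0,T;\cD),\qquad
(\chi_n,\theta_n)\to(\chi,\theta)\ \text{ uniformly, and weakly in }H^1_\sharp .
\]
Set $\xi:=\xi_u$, $\omega:=\omega_u$ and $\delta:=\Q(\theta)^\top\chi$. Conditions
(i) and (ii) of Definition~\ref{def}, and the bounds \eqref{diss} and
\eqref{amp}, are inherited by the limit. The bounds \eqref{old} follow from
\eqref{amp}, since $\|\cdot\|_{L^2}^2\le T\|\cdot\|_{L^\infty}^2$ and
$1\le\kappa\cV$.

It remains to verify \eqref{weak}. For $n\ge j$,
\[
\frac{\rm d}{{\rm d}t}\langle u_n,\psi_j\rangle=-\cF(u_n,\chi_n,\theta_n;\psi_j),
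\]
and the right side is bounded in $L^1(0,T)$, by \eqref{N}. So
Lemma~\ref{lem:comp}(b) applies. We multiply this identity by a periodic Lipschitz
function $\zeta(t)$, integrate by parts and let $n\to\infty$. This gives
\eqref{weak} for $\varphi=\zeta\psi_j$.

Now let $\varphi\in\cC_\sharp$. For fields supported in a fixed ball, the left
side of \eqref{weak} is continuous under uniform convergence of $\varphi$,
$\nabla\varphi$ and $\partial_t\varphi$. In this sense $\varphi$ is the limit of
its piecewise linear interpolants in time, which are finite sums
$\sum_i\zeta_i(t)\varphi(\cdot,t_i)$. Each $\varphi(\cdot,t_i)$ is the
$C^1$-limit of its mollifications with a radial kernel, which belong to $\cC$. It
is therefore a $C^1$-limit of fields $\psi_j$ supported in a fixed ball. Hence
\eqref{weak} holds for $\varphi$, and Theorem~\ref{main} is proved.\qed

\section{Two comments on the original statement}\label{sec:comments}

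\subsection{The case of a steady stream}
The function $V\equiv1$ has every period $T$, and $\cV=T$. For $T\to0$, the right
sides of the $L^2$ and $L^\infty$ amplitude bounds in
\cite[(2.15), (2.16)]{BGP} are then $O(T^2)$ and $O(T^{1/2})$, if their constant
is independent of $T$, as is asserted in \cite[Proposition 5.1]{BGP}. By
\eqref{kin} and \eqref{diss}, the oscillation of $(\chi,\theta)$ is $O(T)$. Either
bound would thus force $\delta$ and $\theta$ to tend to zero uniformly. This is
impossible, because the springs must balance the drag.

\begin{proposition}\label{prop:sharp}
Let $\Omega$ be connected and of class $C^2$, and let $V\equiv1$. There is no
sequence of $T_n$-periodic weak solutions with $T_n\to0$,
$\int_0^{T_n}\|u_n\|^2\dt=O(T_n)$ and
$\|\delta_n\|_{L^\infty}+\|\theta_n\|_{L^\infty}\to0$.
\end{proposition}

\begin{proof}
Suppose there is one. A subsequence of $U_n(s):=u_n(T_ns)$ converges weakly in
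$L^2(0,1;\cD)$ to some $U$. By \eqref{weak} and \eqref{N},
$\frac{\rm d}{{\rm d}s}\langle U_n,\psi_j\rangle=O(T_n)$ in $L^1(0,1)$. So
Lemma~\ref{lem:comp}(b) applies and, by Lemma~\ref{lem:comp}(a), $U$ does not
depend on $s$. Averaging \eqref{kin} gives $\xi_U=b$ and $\omega_U=0$. Taking
time-independent test functions in \eqref{weak} gives
\[
[U,\psi]+\lambda\big((U-b)\cdot\nabla U,\psi\big)=0
\qquad\text{for all }\psi\in\cC .
\]
Thus $U-b$ is a steady Navier--Stokes flow in $\Omega$ with finite Dirichlet
integral, zero boundary values and velocity $-b\neq0$ at infinity. Every such
flow satisfies the energy equation
$2\|\mathbb D(U)\|_{L^2(\Omega)}^2=b\cdot\int_{\partial\Omega}\mathbb T(U,p)n$; see
\cite{Ba} and \cite[Theorem X.6.4 and Section X.7]{Ga}. The choice $\psi=h[b]$
shows that the right side vanishes. Hence $U=0$, which contradicts $\xi_U=b$.
\end{proof}

The discrepancy comes from the estimate of the mean values in the proof of
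\cite[Proposition 5.1]{BGP}, where $\cV$ appears in place of the $\cV^{1/2}$ given
by H\"older's inequality. For $V\equiv1$, the right side of \eqref{amp} is of
order one as $T\to0$, as it must be.

\subsection{The coefficient of the rotational term}\label{sec:misprint}
Read literally, \cite[(2.14)]{BGP} adds the term
$(\lambda-1)\omega_v(v^\perp,\psi)$ to $\cN(v,\psi)$. For $\lambda\ne1$ the
resulting identity is not the weak form of \eqref{system}. We nevertheless record
what our argument gives for it. The added term preserves \eqref{N},
Lemma~\ref{lem:comp} and Proposition~\ref{prop:sharp}, and we still have
$|G|\le C(\|u\|^2+\|u\|)$. So only \eqref{work} must be reconsidered.

Write $V=\bar V+\dot W$, with $W$ periodic and of mean zero. After an integration
by parts, \eqref{kin} shows that $\dot W$ contributes at most
$CT\cV^{1/2}(Z+\cV^{1/2})$ to the left side of \eqref{work}. The constant $\bar V$
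is treated as before, except that $G\cdot b$ now contains
$(\lambda-1)\omega(u^\perp,h[a])$, with $a=\Q^\top b$. Since $\hat u^\perp$ is
curl-free,
\[
(u^\perp,h[a])=\big((u-\hat u)^\perp,h[a]\big)+\int_{\Omega_0}\hat u\cdot a^\perp,
\qquad|a^\perp|=|\sin\alpha| .
\]
By \eqref{small}, the new term is at most
$C_0|\lambda-1|(\eps+|\sin\alpha|)\|u\|^2$, where $C_0$ depends only on
$\Omega_0$. After decreasing $\eps$, it can be absorbed whenever
$C_0|(\lambda-1)\bar V\sin\alpha|\le\frac14$. Under this condition, which covers
all streams of mean zero and all axial streams, Theorem~\ref{main} also holds for
the misprinted identity, with $C$ depending on $T$. We make no claim about that
identity outside this range. For the system \eqref{system} itself, no such
condition is needed.

\end{document}
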